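\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A short analysis of empirical Bayes\\ spike and slab posterior distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Castillo and Mismer proved that, for sparse normal means, a spike and Cauchy slab prior with weight fitted by marginal maximum likelihood gives a posterior whose second moment around the truth is of minimax order. We give a short proof from first principles. On the nonzero coordinates, the first-order condition for the likelihood bounds the shrinkage error for every data set. On the zero coordinates, one application of Markov's inequality to a likelihood ratio suffices. The argument also lowers the remainder term from $\log^3 n$ to its true order $\log^{3/2}n$, and removes it if the weight is left unconstrained. As complements, we recover the suboptimality of the Laplace slab and obtain the exact logarithmic factor for the heavy-tailed spike and slab LASSO.
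\end{abstract}

\section{Introduction}

Let the data $X=(X_1,\ldots,X_n)$ follow the sparse normal means model
\[
X_i=\theta_{0,i}+\varepsilon_i,\qquad i=1,\ldots,n,
\]
where the errors are independent standard normal variables and the unknown vector $\theta_0$ lies in
\[
\ell_0[s]=\{\theta\in\mathbb R^n:\ \#\{i:\theta_i\ne0\}\le s\}.
\]
In the sparse limit, the minimax risk over this class for the squared euclidean loss is equivalent to $r_n=2s\log(n/s)$, see \cite{djhs}.

A spike and slab prior sets each coordinate to zero with probability $1-\alpha$ and otherwise draws it from a density $\gamma$. Estimating $\alpha$ by marginal maximum likelihood and plugging in the estimate $\hat\alpha$ gives the empirical Bayes posterior $\Pi_{\hat\alpha}[\cdot\mid X]$. The quantity of interest is
\[
R(\theta_0)=E_{\theta_0}\int\|\theta-\theta_0\|^2\,d\Pi_{\hat\alpha}(\theta\mid X).
\]
It controls both the contraction of the whole posterior and the risk of the posterior mean. The main positive result of Castillo and Mismer \cite[Theorem 3]{cm} states that, for a Cauchy slab and large $n$,
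\begin{equation}\label{goal}
\sup_{\theta_0\in\ell_0[s]}R(\theta_0)\le
\begin{cases}
Cr_n&\text{if } c_1\log^2n\le s\le c_0n,\\
Cr_n+C\log^3n&\text{if } s\le c_0n.
\end{cases}
\end{equation}
Our purpose is to give a simple proof of \eqref{goal}.

\medskip
\emph{Previous results on the empirical Bayes posterior.}
The procedure is due to Johnstone and Silverman \cite{js}, who proved rate optimality of its posterior median and mean. The proof of \eqref{goal} in \cite{cm} builds on their analysis. It locates $\hat\alpha$ from both sides, using asymptotics for the first two moments of the score and Bernstein's inequality. These deviation bounds are combined with risk bounds for fixed and for random weights, and with a comparison of several implicitly defined thresholds. Moments of the score are also the basis of the later work of Castillo and Szab\'o \cite{cs} on other losses and credible sets, and of Castillo and Roquain \cite{cr} on multiple testing. We are not aware of a proof of \eqref{goal} by another route.

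It is also shown in \cite{cm} that a Laplace slab gives a suboptimal rate, in contrast with the hierarchical approach of \cite{cv}. For a heavy-tailed version of the spike and slab LASSO of \cite{ro,rg}, the same paper obtains the rate $s\log n$.

\medskip
\emph{Related ideas.}
Our starting inequality \eqref{kkt} is the classical gradient condition for maximum likelihood in mixtures, see Lindsay \cite{li}. In nonparametric empirical Bayes, Jiang and Zhang \cite{jz} use near-maximality of the likelihood to bound the fitted density from below at each observation, and control the shrinkage by the logarithm of that density. Lemmas \ref{lem-path} and \ref{lem-ssl} are in this spirit. For us it matters that the gradient condition is used for all nonzero coordinates together, which yields $\log(n/s)$ rather than $\log n$.

Bounding the deviations of a maximum likelihood estimator by Markov's inequality for a likelihood ratio is standard, see for instance \cite{ws}, and so is leaving out one observation. From \cite{js,cm} we keep the separate treatment of zero and nonzero coordinates and the elementary bounds on the posterior weight. No result of these papers is used, apart from the existence of the threshold that defines their estimator.

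\medskip
\emph{Overview of results and outline.}
\begin{enumerate}
\item Theorem \ref{thm-main} and Corollary \ref{cor-main} give \eqref{goal}, with $\log^2n$ replaced by $\sqrt{\log n}$ and $\log^3n$ by $\log^{3/2}n$. The proof needs no lower bound on $\hat\alpha$ and no estimate of the variance of the score.
\item Theorem \ref{thm-lap} recovers the two lower bounds of \cite{cm} for the Laplace slab.
\item Theorem \ref{thm-ssl} improves the rate for the spike and slab LASSO to $s\log(n/s)$.
\end{enumerate}
The results are stated in Section \ref{sec-main}. The full proof of \eqref{goal} consists of Sections \ref{sec-tools}--\ref{sec-proof} and the two elementary computations of Section \ref{sec-tec}. Sections \ref{sec-lap} and \ref{sec-ssl} prove the complements.

Throughout, $s$ is an integer with $1\le s\le n$, and $\Lambda=\log(en/s)$. The variable $Z$ is standard normal, with density $\phi$. We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$, and $A\asymp B$ if also $B\lesssim A$.

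\section{Framework and main results}\label{sec-main}

\subsection{The prior and the empirical Bayes weight}

The slab $\gamma$ is either the Cauchy density $1/\{\pi(1+u^2)\}$ or the Laplace density $e^{-|u|}/2$. For $\alpha\in[0,1]$, put
\[
g=\phi*\gamma,\qquad L=\frac g\phi,\qquad f_\alpha=(1-\alpha)\phi+\alpha g,\qquad a_\alpha=\frac{\alpha g}{f_\alpha}.
\]
Under the prior $\{(1-\alpha)\delta_0+\alpha\gamma\}^{\otimes n}$, the posterior is the product measure
\[
\Pi_\alpha[\cdot\mid X]=\bigotimes_{i=1}^n\big\{(1-a_\alpha(X_i))\,\delta_0+a_\alpha(X_i)\,\gamma_{X_i}\big\},
\qquad \gamma_x(u)=\frac{\phi(x-u)\gamma(u)}{g(x)}.
\]
Given a deterministic lower limit $b\in[0,1]$, the weight is estimated by
\begin{equation}\label{mmle}
\hat\alpha=\mathop{\rm argmax}_{\alpha\in[b,1]}\ \ell(\alpha),\qquad \ell(\alpha)=\sum_{i=1}^n\log f_\alpha(X_i),
\end{equation}
taking the smallest maximiser in case of a tie.

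The posterior median of the $i$th coordinate vanishes exactly when $|X_i|\le t(\alpha)$, for a threshold $t(\alpha)$. The estimator of \cite{js,cm}, to which \eqref{goal} refers, is \eqref{mmle} with $b=\alpha_n$, where $t(\alpha_n)=\sqrt{2\log n}$.

\subsection{Optimal rate for the Cauchy slab}

\begin{thm}\label{thm-main}
Let $\gamma$ be the Cauchy density. There is a universal constant $C$ such that, for all $1\le s\le n$ and $b\in[0,1]$,
\begin{equation}\label{main}
\sup_{\theta_0\in\ell_0[s]}R(\theta_0)\le C\big(s\Lambda+nb\sqrt\Lambda\big).
\end{equation}
\end{thm}

\begin{cor}\label{cor-main}
Let $\gamma$ be the Cauchy density and $1\le s\le n/2$. If $b=\alpha_n$, then
\[
\sup_{\theta_0\in\ell_0[s]}R(\theta_0)\lesssim r_n+\log^{3/2}n,
\]
and the right-hand side is of order $r_n$ whenever $s\ge\sqrt{\log n}$. If $b=0$, the supremum is $\lesssim r_n$ for every such $s$.
\end{cor}

The first part contains \eqref{goal}; the case $s=0$ follows from $\ell_0[0]\subset\ell_0[1]$. The order $\log^{3/2}n$ cannot be lowered, see Remark \ref{rem-sharp}. To reach the minimax rate for very sparse signals, \cite[Theorem 5]{cm} modifies the estimator. The second part shows that dropping the constraint has the same effect.

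\subsection{Suboptimal rate for the Laplace slab}

\begin{thm}\label{thm-lap}
Let $\gamma$ be the Laplace density and $v=s\exp\sqrt{2\log(n/s)}$. There is a universal $m>0$ such that, for all $1\le s\le n$ and $b\in[0,1]$, some $\theta_0\in\ell_0[s]$ satisfies
\[
R(\theta_0)\ge \frac{mv}3,\qquad
E_{\theta_0}\Pi_{\hat\alpha}\big[\|\theta-\theta_0\|^2\le mv\mid X\big]\le e^{-s/4}+\frac2{mv}.
\]
\end{thm}

This implies Theorems 1 and 2 of \cite{cm}. In the second of these, the assumption $s\gtrsim\log^2n$ may be replaced by $s\to\infty$.

\subsection{Optimal rate for the spike and slab LASSO}

Replace the Dirac mass by the density $\gamma_0(u)=(\lambda_0/2)e^{-\lambda_0|u|}$, and take the slab $\gamma_1(u)=\lambda_1/\{\pi(1+\lambda_1^2u^2)\}$. With $g_k=\phi*\gamma_k$, the marginal density becomes $f_\alpha=(1-\alpha)g_0+\alpha g_1$, and $\hat\alpha$ is again defined by \eqref{mmle}.

\begin{thm}\label{thm-ssl}
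For this prior with $\lambda_0\ge\sqrt n$, the bound \eqref{main} holds with a constant $C$ depending only on $\lambda_1$.
\end{thm}

Theorem 4 of \cite{cm} takes $\lambda_0=5\sqrt{2\pi}\,n$, $\lambda_1=0.05$ and $b$ a constant multiple of $(\log n)/n$. For these choices we obtain $s\Lambda+\log^{3/2}n$ in place of $s\log n+\log^3n$.

\subsection{Discussion}

The role of the tails can be read from the proof. For a cut-off $T\asymp\sqrt\Lambda$, the mean of $\hat\alpha$ is at most of order $b+(s/n)/\int_{|x|\ge T}g$. Each zero coordinate then costs about this amount times $\int_{-T}^T(1+x^2)g$. For the Cauchy slab the two integrals are of orders $1/T$ and $T$, which gives the total $sT^2$. For $\gamma(u)\propto(1+u^2)^{-(1+\delta)/2}$ with $0<\delta<2$, they are of orders $T^{-\delta}$ and $T^{2-\delta}$, with the same ratio. For the Laplace slab the first integral is exponentially small in $T$, and this is what Theorem \ref{thm-lap} exploits.

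We make no attempt at sharp constants, and we do not treat the $\ell_p$ balls of \cite{js} or the modified estimator of \cite{cm}.

\section{Proofs for the spike and slab prior}\label{sec-pr}

Up to the end of Section \ref{sec-proof}, $\gamma$ is the Cauchy density. Fix $\theta_0\in\ell_0[s]$, let $S$ be its support, and write $\hat a_i=a_{\hat\alpha}(X_i)$. Probabilities and expectations are under $\theta_0$.

\subsection{Notation and elementary bounds}\label{sec-tools}

The following two lemmas are proved in Section \ref{sec-tec}. The second is only needed to pass from the theorem to its corollary.

\begin{lem}\label{lem-g}
For every real $x$,
\[
\tfrac14\gamma(x)\le g(x)\le4\gamma(x),\qquad
\int(u-x)^2\gamma_x(u)\,du\le32,\qquad
e^{x^2/4}\le21L(x).
\]
\end{lem}

\begin{lem}\label{lem-an}
If $|x|\le t(\alpha)$, then $f_\alpha(x)\le2\phi(x)$. In particular, $\alpha_n\lesssim(\log n)/n$.
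\end{lem}

We use a single cut-off, $T=2\sqrt{\log(42n/s)}\asymp\sqrt\Lambda$. By Lemma \ref{lem-g},
\begin{equation}\label{cut}
L(x)\ge2n/s\quad\text{and}\quad e^{-x^2/4}\le s/n\qquad\text{for }|x|\ge T.
\end{equation}
The function $\ell$ is concave, so it is nondecreasing on $[b,\hat\alpha]$ and nonincreasing on $[\hat\alpha,1]$. Finally, set
\[
\chi(\alpha)=\int\frac{(f_\alpha-\phi)^2}{f_\alpha}=\int\frac{\phi^2}{f_\alpha}-1.
\]

\subsection{A deterministic bound on the shrinkage}

\begin{lem}\label{lem-path}
For every $X\in\mathbb R^n$,
\[
\sum_{i\in S}(1-\hat a_i)X_i^2\le4s\log(n/s)+84s.
\]
\end{lem}

\begin{proof}
If $\hat\alpha=1$, all the terms vanish. Otherwise $\ell'(\hat\alpha)\le0$. Since $(1-a_\alpha)L=(1-\alpha)g/f_\alpha$ and $g=f_\alpha+(1-\alpha)(g-\phi)$,
\begin{equation}\label{kkt}
\sum_{i=1}^n(1-\hat a_i)L(X_i)\le\sum_{i=1}^n\frac{g(X_i)}{f_{\hat\alpha}(X_i)}=n+(1-\hat\alpha)\ell'(\hat\alpha)\le n.
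\end{equation}
The inequality $\log y\le y$ at $y=(s/n)e^{x^2/4}$ and Lemma \ref{lem-g} give
\[
x^2/4\le\log(n/s)+21(s/n)L(x).
\]
Take $x=X_i$, multiply by $1-\hat a_i\in[0,1]$, sum over $S$ and apply \eqref{kkt}.
\end{proof}

\subsection{A bound on the mean of $\hat\alpha$}

The next bound is conditional on one observation. This will take care of the dependence between $\hat\alpha$ and the coordinate whose risk is being computed.

\begin{lem}\label{lem-mean}
For every $i$, $\ E[\hat\alpha\mid X_i]\lesssim b+sT/n$.
\end{lem}

\begin{proof}
Let $\max(b,s/n)\le\alpha\le1/2$ and
\[
\rho=\frac{f_{2\alpha}}{f_\alpha}=2-\frac{\phi}{f_\alpha}.
\]
Then $0\le\rho\le2$ and $E\rho(Z)=1-\chi(\alpha)$, so that $\chi(\alpha)\le1$. If $\hat\alpha\ge2\alpha$, then $\ell(2\alpha)\ge\ell(\alpha)$, that is, $\prod_j\rho(X_j)\ge1$. Bound by $2$ the $k\le2s$ factors indexed by $S\cup\{i\}$. The other observations are independent standard normal variables, also given $X_i$. Markov's inequality therefore yields
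\begin{equation}\label{markov}
P[\hat\alpha\ge2\alpha\mid X_i]\le2^k(1-\chi(\alpha))^{n-k}\le(2e)^ke^{-n\chi(\alpha)}\le e^{4s-n\chi(\alpha)}.
\end{equation}
On $\{|x|\ge T\}$ we have $f_\alpha\ge\alpha g\ge2\phi$ by \eqref{cut}, hence $(f_\alpha-\phi)^2/f_\alpha\ge f_\alpha/4\ge\alpha g/4$. By Lemma \ref{lem-g} and $T\ge1$,
\begin{equation}\label{chi}
\chi(\alpha)\ge\frac\alpha4\int_{|x|\ge T}g\ \ge\ \frac{\alpha}{16\pi T}.
\end{equation}
Put $h=16\pi T/n$. We have shown that $P[\hat\alpha\ge2\alpha\mid X_i]\le e^{4s-\alpha/h}$ for all $\alpha\ge b+4sh$, the probability being zero when $\alpha>1/2$. Integrating,
\[
E[\hat\alpha\mid X_i]=2\int_0^\infty P[\hat\alpha\ge2\alpha\mid X_i]\,d\alpha\le2(b+4sh)+2h.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-main}}\label{sec-proof}

Let $R_i=\int(\theta_i-\theta_{0,i})^2\,d\Pi_{\hat\alpha}(\theta\mid X)$, so that $R(\theta_0)=\sum_iER_i$.

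\medskip
\emph{Nonzero coordinates.} From $(\theta_i-\theta_{0,i})^2\le2(\theta_i-X_i)^2+2\varepsilon_i^2$ and Lemma \ref{lem-g},
\[
R_i\le2(1-\hat a_i)X_i^2+64+2\varepsilon_i^2.
\]
Lemma \ref{lem-path} gives $\sum_{i\in S}ER_i\lesssim s\Lambda$.

\medskip
\emph{Zero coordinates.} For $i\notin S$, Lemma \ref{lem-g} gives
\[
R_i=\hat a_i\int u^2\gamma_{X_i}(u)\,du\le64\,\hat a_i(1+X_i^2).
\]
It also gives $f_\alpha\ge\min(\phi,g)\ge\phi/21$, so that $\hat a_i\le21\hat\alpha L(X_i)$. Use this bound when $|X_i|\le T$, and $\hat a_i\le1$ otherwise. Conditioning on $X_i$, whose density is $\phi$, Lemma \ref{lem-mean} shows that
\begin{equation}\label{null}
ER_i\lesssim\Big(b+\frac{sT}n\Big)\int_{-T}^T(1+x^2)g(x)\,dx+\int_{|x|>T}(1+x^2)\phi(x)\,dx.
\end{equation}
The first integral is $\lesssim T$, because $(1+x^2)g(x)\le4/\pi$. By \eqref{cut}, the second is at most $(s/n)\int(1+x^2)e^{x^2/4}\phi(x)\,dx\lesssim s/n$. Hence
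\[
\sum_{i\notin S}ER_i\lesssim nbT+sT^2\asymp nb\sqrt\Lambda+s\Lambda,
\]
and Theorem \ref{thm-main} is proved.

\medskip
For the corollary, note that $s\Lambda\asymp r_n$ when $s\le n/2$, and that $n\alpha_n\sqrt\Lambda\lesssim\log^{3/2}n$ by Lemma \ref{lem-an}. As $s\mapsto s\log(en/s)$ is increasing on $(0,n]$, we have $s\Lambda\gtrsim\log^{3/2}n$ when $s\ge\sqrt{\log n}$. \qed

\subsection{Proof of Theorem \ref{thm-lap}}\label{sec-lap}

Now $\gamma$ is the Laplace density, so $e^{-|z|}\le\gamma(x+z)/\gamma(x)\le e^{|z|}$. It follows that
\begin{equation}\label{lap}
g(x)\asymp e^{-|x|},\qquad L(x)\gtrsim1,\qquad \gamma_x(x+z)\gtrsim\phi(z)e^{-|z|}.
\end{equation}
Put $\tau=\sqrt{2\log(n/s)}$ and $w=\delta v/n=\delta e^{\tau-\tau^2/2}$, with $\delta\in(0,1/4]$ to be chosen. Then $w\le\sqrt e/4<1/2$.

\medskip
\emph{The weight is large.} We reverse the argument of Lemma \ref{lem-mean}. The ratio $\rho=f_{w/2}/f_w=(1+\phi/f_w)/2$ satisfies $E\rho(Z)=1+\chi(w)/2$. By dominated convergence, $E\rho(\mu+Z)\to1/2$ as $\mu\to\infty$. Choose $\mu$ with $E\rho(\mu+Z)\le e^{-1/2}$, and let $\theta_0$ have $s$ coordinates equal to $\mu$ and the others zero. If $\hat\alpha\le w/2$, then $\prod_j\rho(X_j)\ge1$. Thus
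\[
P[\hat\alpha\le w/2]\le\exp\{-s/2+n\chi(w)/2\}.
\]
Since $(f_w-\phi)^2\le w^2(\phi^2+g^2)$ and $f_w\ge\max(\phi/2,wg)$,
\[
\chi(w)\le2w^2+2w^2\int_{-\tau}^\tau\frac{g^2}\phi+w\int_{|x|>\tau}g
\ \lesssim\ w^2e^{\tau^2/2-2\tau}+we^{-\tau}=(\delta^2+\delta)\frac sn.
\]
Here we used $\tau^2/2-2\tau\ge-2$ for the first term. For the second we used $g^2/\phi\lesssim e^{x^2/2-2|x|}$ and the bound $x^2/2-2x\le(\tau^2/2-2\tau)+2y-y^2/2$, valid for $x=\tau-y\in[0,\tau]$. Fix a universal $\delta$ so small that $n\chi(w)\le s/2$. Then $P[\hat\alpha\le w/2]\le e^{-s/4}$.

\medskip
\emph{A large weight spreads the posterior.} Suppose that $\hat\alpha>w/2$. As in \cite{cm}, $\hat a_i\ge\hat\alpha\min(1,L(X_i))\gtrsim w$. One of the half-lines $(-\infty,X_i-1]$ and $[X_i+1,\infty)$ is at distance at least $1$ from $\theta_{0,i}$, and each has $\gamma_{X_i}$-mass $\gtrsim1$ by \eqref{lap}. Under the posterior, the count
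\[
N=\#\{i:|\theta_i-\theta_{0,i}|\ge1\}\le\|\theta-\theta_0\|^2
\]
is therefore a sum of independent Bernoulli variables with mean $\bar N\gtrsim nw$, say $\bar N\ge2mv$. This gives $R(\theta_0)\ge2mv(1-e^{-1/4})\ge mv/3$. The variance of $N$ is at most $\bar N$, so Chebyshev's inequality gives $\Pi_{\hat\alpha}[N\le mv\mid X]\le4/\bar N\le2/(mv)$ on the event $\{\hat\alpha>w/2\}$. The second claim follows. \qed

\section{Elementary lemmas for the Cauchy slab}\label{sec-tec}

\begin{proof}[Proof of Lemma \ref{lem-g}]
The inequality $1+(x+z)^2\le2(1+x^2)(1+z^2)$, applied to $(x,z)$ and to $(x+z,-z)$, gives
\[
\frac1{2(1+z^2)}\le\frac{\gamma(x+z)}{\gamma(x)}\le2(1+z^2).
\]
As $g(x)=E\gamma(x+Z)$, the first claim follows on taking expectations, with Jensen's inequality for the lower bound. Next, $E[Z^2\gamma(x+Z)]\le8\gamma(x)\le32g(x)$, which is the second claim. Finally, $1+x^2\le4e^{x^2/4}$ yields $L(x)\ge\gamma(x)/\{4\phi(x)\}\ge e^{x^2/4}/(8\sqrt{2\pi})$, and $8\sqrt{2\pi}<21$.
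\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-an}]
By symmetry, let $0\le x\le t(\alpha)$. The posterior median given $x$ is zero, so $(-\infty,0]$ has posterior mass at least $1/2$. Since $\phi(x-u)\le\phi(x)$ for $u\le0$, this mass is at most $\phi(x)/f_\alpha(x)$. Hence $f_\alpha(x)\le2\phi(x)$. At $\alpha=\alpha_n$ and $x=\sqrt{2\log n}$, this gives $\alpha_n\le2\phi(x)/g(x)\lesssim(\log n)/n$ by Lemma \ref{lem-g}.
\end{proof}

\begin{rem}\label{rem-sharp}
For $b=\alpha_n$ and large $n$, one has $R(0)\gtrsim\log^{3/2}n$. Indeed, let $t=\sqrt{2\log n}$. For $x>t$ the posterior median is nonzero, so $a_{\alpha_n}(x)\ge1/2$. Letting $x\downarrow t$ gives $\alpha_ng(t)\ge(1-\alpha_n)\phi(t)$, whence $\alpha_n\gtrsim(\log n)/n$. For $|x|\le t$, Lemma \ref{lem-an} gives $a_{\hat\alpha}(x)\ge a_{\alpha_n}(x)\ge\alpha_nL(x)/2$. By Lemma \ref{lem-g}, $\int u^2\gamma_x(u)\,du\ge x^2/2-32\ge x^2/4$ for $|x|\ge12$. Therefore $R(0)\gtrsim n\alpha_n\int_{12}^tx^2g(x)\,dx\gtrsim\log^{3/2}n$.
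\end{rem}

\section{Proof of Theorem \ref{thm-ssl}: the spike and slab LASSO}\label{sec-ssl}

Constants may now depend on $\lambda_1$. Set $L=g_1/g_0$, $a_\alpha=\alpha g_1/f_\alpha$ and $\gamma_{k,x}(u)=\phi(x-u)\gamma_k(u)/g_k(x)$. The $i$th factor of the posterior is $(1-\hat a_i)\gamma_{0,X_i}+\hat a_i\gamma_{1,X_i}$. Since $\gamma_1$ is within constant factors of the standard Cauchy density, Lemma \ref{lem-g} gives
\[
g_1(x)\asymp(1+x^2)^{-1},\qquad\int(u-x)^2\gamma_{1,x}(u)\,du\lesssim1.
\]
The continuous spike is handled by the following lemma.

\begin{lem}\label{lem-ssl}
There are constants $K\ge1$ and $M\ge4$ such that, with $T=M\sqrt\Lambda$:
\begin{enumerate}
\item[(a)] $\phi\le e^{1/n}g_0$;
\item[(b)] $L\ge1/K$, and \eqref{cut} holds;
\item[(c)] $\int(u-x)^2\gamma_{0,x}(u)\,du\le4\log(KL(x))$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ have density $\gamma_0$, so that $EU=0$ and $EU^2\le2/n$. By Jensen's inequality, $g_0(x)/\phi(x)=Ee^{xU-U^2/2}\ge e^{-1/n}$, which is (a).

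Splitting according to whether $|U|\le|x|/2$,
\[
g_0(x)\le\phi(0)\big(e^{-x^2/8}+e^{-\lambda_0|x|/2}\big)\le\exp\{-\min(x^2/8,\sqrt n\,|x|/2)\}.
\]
In particular $g_0\lesssim g_1^2$, that is, $KL\ge g_0^{-1/2}\ge1$ for some $K\ge1$. If $|x|\ge T$, the minimum above is at least $M\Lambda/2$, because $\Lambda\le n$ and $M\ge4$. So $L(x)\ge e^{M\Lambda/4}/K\ge2n/s$ for $M$ large enough. Also $T^2/4\ge\Lambda$, and (b) follows.

Finally, $\int e^{(u-x)^2/2}\gamma_{0,x}(u)\,du=\phi(0)/g_0(x)\le(KL(x))^2$, and Jensen's inequality gives (c).
\end{proof}

We now follow the three steps of the proof of Theorem \ref{thm-main}.

\medskip
\emph{Nonzero coordinates.} The derivation of \eqref{kkt} is algebraic and remains valid with $(g_0,g_1)$ in place of $(\phi,g)$. By (c) and $\log(KL)\le\log(n/s)+K(s/n)L$,
\[
\sum_{i\in S}(1-\hat a_i)\int(u-X_i)^2\gamma_{0,X_i}(u)\,du\le4s\log(n/s)+4Ks.
\]
The slab and the noise add $O(1)$ per coordinate, so $\sum_{i\in S}ER_i\lesssim s\Lambda$.

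\medskip
\emph{The mean of $\hat\alpha$.} Define $\chi$ with $g_0$ in place of $\phi$. For $\alpha\le1/2$, the ratio $\rho=f_{2\alpha}/f_\alpha=2-g_0/f_\alpha$ takes values in $[0,2]$, and by (a)
\[
E\rho(Z)\le e^{1/n}\int\rho\,g_0=e^{1/n}(1-\chi(\alpha)).
\]
Thus \eqref{markov} holds with an extra factor $e$. By (b), the proof of \eqref{chi} gives $\chi(\alpha)\gtrsim\alpha/T$ for $\alpha\ge s/n$. Integrating as before, $E[\hat\alpha\mid X_i]\lesssim b+sT/n$.

\medskip
\emph{Zero coordinates.} By (a) and (b), $\hat a_i\le K\hat\alpha L(X_i)$ and $L\phi\le eg_1$. The slab part of $ER_i$ therefore satisfies \eqref{null} with $g_1$ in place of $g$, and these parts sum to $\lesssim nbT+sT^2$. By (a), the spike part of $ER_i$ is at most
\[
\int\phi(x)\int u^2\gamma_{0,x}(u)\,du\,dx\le e\int u^2\gamma_0(u)\,du\le\frac{2e}n.
\]
Summing over $i\notin S$ completes the proof. \qed

\end{document}
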